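\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\mathbb{N}^N_*}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}

\begin{document}

\title{Short proofs for multigraded Dyson-Schwinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foissy classified the deg1 pre-Lie algebras and showed that the fundamental ones are dual to Hopf subalgebras
generated by multigraded Dyson-Schwinger systems. He deduced that the system of a Quantum Field Theory,
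written on rooted trees, is Hopf when there are as many independent coupling constants as interactions.

We give short proofs of these three theorems. The classification is obtained by sorting the rows and the columns
of the table of structure coefficients. The Hopf property and a closed formula for the coproduct come from
the identity $1+b(u+v+buv)=(1+bu)(1+bv)$ and the uniqueness of a fixed point.
The same formula shows that QCD needs four coupling constants.
\end{abstract}

{\bf Keywords.} Dyson-Schwinger systems; pre-Lie algebras; rooted trees; Hopf subalgebras.\\

{\bf AMS classification.} 16T05, 17D25, 81T18.

\tableofcontents

\section*{Introduction}

The Green functions of a Quantum Field Theory can be encoded by a system of combinatorial Dyson-Schwinger equations (SDSE)
in a Hopf algebra of decorated rooted trees \cite{Connes,Bergbauer}. With $N$ coupling constants, this Hopf algebra is $\N^N$-graded,
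and the system is called Hopf when the homogeneous components of its solution generate a Hopf subalgebra.
The main result of Foissy \cite{Foissy} on this question is a chain of three theorems.
Every deg1 pre-Lie algebra is, after a rescaling, a direct sum of fundamental ones \cite[Theorem 24]{Foissy}.
Each fundamental one gives a Hopf SDSE, whose subalgebra is dual to its enveloping algebra \cite[Theorem 27]{Foissy}.
Finally, the SDSE of a theory with $k$ interactions is of this form when the grading has rank $k$ \cite[Theorem 42]{Foissy}.

In \cite{Foissy}, the classification goes through a structure theorem for an auxiliary oriented graph, followed by a separate treatment
of complete, connected and arbitrary graphs. The Hopf property is reached from the dual side. It uses a computation of the
Oudom-Guin extension of the pre-Lie product \cite{Oudom}, the freeness theorem of Chapoton and Livernet \cite{Chapoton},
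the duality with the Grossman-Larson algebra, and a resummation over trees weighted by their symmetry factors.

More direct arguments are known in special cases. For one coupling constant and equations built from powers of the Green functions,
the coproduct of the solution can be computed from the cocycle property of the grafting operators. This idea is due to Bergbauer and Kreimer
\cite{Bergbauer}; see Yeats \cite{Yeats} for systems, and Olson-Harris and Yeats \cite{Olson} for a version based on the Riordan group,
which is the closest to the present text. These proofs are inductions on the degree, in which the coproducts of products and powers
of the unknowns have to be controlled together with those of the unknowns. For sums of Feynman graphs weighted by their symmetry factors,
van Suijlekom \cite{Suijlekom} obtained the coproduct and a Hopf subalgebra for the grading by vertex types, by counting insertions;
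see also Prinz \cite{Prinz}.\\

Our purpose is to prove Foissy's three theorems in full generality, with less work than these special cases require.
We keep from the papers above the use of the cocycle property and the shape of the coproduct formula.
The simplification is to write the expected coproduct of the solution $X$ as
$$(X\otimes 1)\bullet \sigma(X),$$
where $\sigma$ is an \emph{algebra morphism} and $\bullet$ is an operation for which all the series of the system are \emph{multiplicative}.
Substituting this expression into the equations then takes two lines (proposition \ref{propkey}).
We need no lemma on coproducts of powers, no auxiliary Hopf algebra and no coefficient of any tree.
Exponential series, blocks of several unknowns and any number of coupling constants are covered at once,
and the pre-Lie algebra is read on the linear terms of the formula (theorem \ref{theohopf}).
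As for the classification, the pre-Lie identity gives a linear relation between any two columns of the table of structure coefficients,
and it suffices to group proportional columns (theorem \ref{theoclassif}).

No result of \cite{Foissy} is assumed. Besides the definition of the Hopf algebra of trees, we quote only
the Cartier-Quillen-Milnor-Moore theorem, and only to identify the dual.\\

The first section fixes the vocabulary, and the second proves the coproduct formula.
Deg1 pre-Lie algebras and their systems are the subject of the third.
The last one treats Quantum Field Theories (theorem \ref{theoQFT}) and recovers the minimal rank for QCD (corollary \ref{corQCD}).\\

{\bf Notations.} \begin{enumerate}
\item $\K$ is a field of characteristic zero and $M,N\geq 1$. We write $[M]=\{1,\ldots,M\}$ and $\NN=\N^N\setminus\{0\}$.
The letters $x,y$ stand for $M$-tuples of commuting indeterminates, and $\partial_j=\partial/\partial x_j$.
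\item For $a,b\in \K$, let $F_{a,b}(u)=(1+bu)^{a/b}$ if $b\neq 0$, and $F_{a,0}(u)=e^{au}$.
Then $F_{a,b}(u)=1+au+\ldots$, $F_{0,b}=1$, $F_{b,b}(u)=1+bu$, $F_{a+a',b}=F_{a,b}F_{a',b}$, and
\begin{equation}\label{eqF}
F_{a,b}(u+v+buv)=F_{a,b}(u)F_{a,b}(v).
\end{equation}
For $b\neq 0$, this holds because $1+b(u+v+buv)=(1+bu)(1+bv)$; for $b=0$, it is the functional equation of the exponential.
\end{enumerate}

\section{Decorated trees and Dyson-Schwinger systems}

\subsection{The Hopf algebra}

A \emph{connected graded set} is a set $D$ with a map $\deg:D\longrightarrow \NN$ whose fibres are finite.
Let $\h$ be the polynomial algebra on the rooted trees with vertices decorated by $D$. Its monomials are the forests.
We write $d(v)$ for the decoration of a vertex $v$, and give a forest the degree $\sum_v \deg d(v)$.
For $d\in D$, the linear map $B_d$ joins the roots of a forest to a new root decorated by $d$.
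The Connes-Kreimer coproduct \cite{Connes} is the algebra morphism $\Delta:\h\longrightarrow \h\otimes \h$ determined by the cocycle property:
\begin{equation}\label{eqcocycle}
\Delta(B_d(h))=B_d(h)\otimes 1+(Id\otimes B_d)(\Delta(h)).
\end{equation}
It makes $\h$ a connected $\N^N$-graded Hopf algebra, with finite-dimensional components $\h_\alpha$.

We compute in the completions $\prod_\alpha \h_\alpha$ and $\prod_{\alpha,\beta}\h_\alpha\otimes \h_\beta$, filtered by the total degree.
The maps $\Delta$, $B_d$ and $Id\otimes B_d$ extend to them by continuity. Elements without constant term can be substituted into formal series,
and continuous algebra morphisms commute with these substitutions.

\subsection{Systems}

Let $D=D_1\sqcup\ldots\sqcup D_M$, and let $f_d\in \K[[x]]$ for each $d\in D$.

\begin{lemma}\label{lemmafixed}
Let $L_d=B_d$ on the first completion, or $L_d=Id\otimes B_d$ on the second. For any $U_1,\ldots,U_M$ without constant term,
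exactly one $M$-tuple $Z$ without constant term satisfies
$$\forall i\in [M],\quad Z_i=U_i+\sum_{d\in D_i}L_d(f_d(Z)).$$
\end{lemma}

\begin{proof}
In total degree $n$, the right-hand side involves finitely many $d$, and only the components of $Z$ of total degree less than $n$.
\end{proof}

\begin{defi}
The SDSE defined by the series $f_d$ is
$$(S):\quad \forall i\in [M],\quad X_i=\sum_{d\in D_i}B_d(f_d(X)).$$
We write $X_i(\alpha)$ for the component of degree $\alpha\in \NN$ of $X_i$, and $\h_{(S)}$ for the subalgebra generated by all the $X_i(\alpha)$.
The system is Hopf if $\h_{(S)}$ is a Hopf subalgebra of $\h$.
\end{defi}

{\bf Remarks.} \begin{enumerate}
\item For $(S)$ to be Hopf, it is enough that $\Delta(X_i(\alpha))\in \h_{(S)}\otimes \h_{(S)}$ for all $i,\alpha$.
Indeed, $\h_{(S)}$ is then a connected graded sub-bialgebra, and the recursive formula for the antipode preserves it.
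\item $X_i(\alpha)$ is a linear combination of trees of degree $\alpha$ with root in $D_i$. These sets of trees are pairwise disjoint,
so $\h_{(S)}$ is the polynomial algebra on the nonzero $X_i(\alpha)$.
\end{enumerate}

\section{The coproduct of the solution}

Given $R_1,\ldots,R_M\in \K[[x]]$, we put
$$x\bullet y=\big(x_i+R_i(x)y_i\big)_{i\in [M]},$$
and we call $f\in \K[[x]]$ \emph{multiplicative} if $f(x\bullet y)=f(x)f(y)$.

\begin{prop}\label{propkey}
Suppose that, for all $i\in [M]$ and $d\in D_i$, the series $f_d$ is multiplicative and factors as $f_d=R_iQ_d$, with $Q_d\in \K[[x]]$.
For a forest $F$, put $Q_F=\prod_{v\in F}Q_{d(v)}$ and $\sigma(F)=Q_F(X)\otimes F$. Then
\begin{equation}\label{eqkey}
\Delta(X_i)=X_i\otimes 1+(R_i(X)\otimes 1)\,\sigma(X_i).
\end{equation}
\end{prop}

\begin{proof}
The map $\sigma$ respects products of forests and does not lower the degree, so it extends to a continuous algebra morphism
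between the two completions. As $Q_{B_d(F)}=Q_dQ_F$,
\begin{equation}\label{eqsigma}
\sigma(B_d(h))=(Q_d(X)\otimes 1)\,(Id\otimes B_d)(\sigma(h)).
\end{equation}
Let $Z_i$ be the right-hand side of (\ref{eqkey}), so that $Z=(X\otimes 1)\bullet \sigma(X)$.
For $d\in D_i$, multiplicativity and then (\ref{eqsigma}) give
\begin{align*}
f_d(Z)&=f_d(X\otimes 1)\,f_d(\sigma(X))=(R_i(X)Q_d(X)\otimes 1)\,\sigma(f_d(X)),\\
(Id\otimes B_d)(f_d(Z))&=(R_i(X)\otimes 1)\,\sigma\big(B_d(f_d(X))\big).
\end{align*}
Summing over $d\in D_i$, we find
$$Z_i=X_i\otimes 1+\sum_{d\in D_i}(Id\otimes B_d)(f_d(Z)).$$
By (\ref{eqcocycle}), $\Delta(X)$ satisfies the same equations. Hence $Z=\Delta(X)$, by lemma \ref{lemmafixed}.
\end{proof}

\section{Deg1 pre-Lie algebras}

\subsection{Definitions}

A bilinear product $*$ is (left) pre-Lie if $(a*b)*c-a*(b*c)$ is symmetric in $a$ and $b$; its commutator is then a Lie bracket.
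The following notions are those of \cite{Foissy}.

\begin{defi}\label{defideg1}
Let $\g$ have a basis $(e_i(\alpha))_{i\in [M],\alpha\in \NN}$ and a product
\begin{equation}\label{eqproduct}
e_j(\beta)*e_i(\alpha)=L_{i,j}(\alpha)\,e_i(\alpha+\beta),\qquad L_{i,j}(\alpha)=A^{(i,j)}\cdot\alpha+b^{(i,j)},
\end{equation}
with $A^{(i,j)}\in \K^N$ and $b^{(i,j)}\in \K$.
\begin{enumerate}
\item If $*$ is pre-Lie, $\g$ is a deg1 pre-Lie algebra.
\item An equivalence is a change of basis $e_j(\beta)\mapsto \lambda_je_j(\beta)$, with $\lambda_j\neq 0$. It replaces $L_{i,j}$ by $\lambda_jL_{i,j}$.
\item $\g$ is fundamental if there are a partition $[M]=I_0\sqcup\ldots\sqcup I_m$, where $I_0$ may be empty,
vectors $A_q\in \K^N$ and scalars $b_q$, $b_q^{(i)}$, for $q\in [m]$ and $i\in [M]$, such that
\begin{align}
\label{eqfund1} L_{i,j}(\alpha)&=\begin{cases}
0&\mbox{if }j\in I_0,\\
A_q\cdot \alpha+b_q^{(i)}&\mbox{if }j\in I_q,\ q\geq 1,
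\end{cases}\\
\label{eqfund2} b_q^{(i)}&=\delta_{p,q}b_q\quad\mbox{if }i\in I_p,\ p\geq 1.
\end{align}
\end{enumerate}
\end{defi}

We first expand the pre-Lie identity, as in \cite[Lemma 20]{Foissy}.

\begin{lemma}\label{lemmaprelie}
The product (\ref{eqproduct}) is pre-Lie if, and only if, for all $i,j,l\in [M]$:
\begin{align}
\label{eqrows} &L_{i,j}\neq 0\ \Longrightarrow\ A^{(i,l)}=A^{(j,l)},\\
\label{eqcolumns} &b^{(j,l)}L_{i,j}=b^{(l,j)}L_{i,l}.
\end{align}
These conditions hold if $\g$ is fundamental.
\end{lemma}

\begin{proof}
The element $(e_l(\gamma)*e_j(\beta))*e_i(\alpha)-e_l(\gamma)*(e_j(\beta)*e_i(\alpha))$ is $e_i(\alpha+\beta+\gamma)$ times
$$L_{i,j}(\alpha)\left((A^{(j,l)}-A^{(i,l)})\cdot\beta+b^{(j,l)}\right)-L_{i,j}(\alpha)L_{i,l}(\alpha).$$
We ask that this be unchanged when $(j,\beta)$ and $(l,\gamma)$ are exchanged. In characteristic zero, this is an identity of polynomials
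in $\alpha,\beta,\gamma$. The terms containing $\beta$ or $\gamma$ give (\ref{eqrows}), and the others give (\ref{eqcolumns}).

In the fundamental case, $A^{(i,l)}$ does not depend on $i$, whence (\ref{eqrows}). Both sides of (\ref{eqcolumns}) equal $b_qL_{i,j}$
if $j$ and $l$ lie in the same $I_q$ with $q\geq 1$, and both vanish otherwise.
\end{proof}

\subsection{Classification}

\begin{theo}\label{theoclassif}
Every deg1 pre-Lie algebra is equivalent to a direct sum of fundamental ones.
\end{theo}

\begin{proof}
{\it Rows.} Group the indices $i$ according to the row $(A^{(i,l)})_{l\in [M]}$. If $i$ and $j$ have different rows,
then $L_{i,j}=L_{j,i}=0$ by (\ref{eqrows}). So $\g$ is the direct sum of the deg1 pre-Lie algebras spanned by these groups,
and we may assume that $A^{(i,j)}$ does not depend on $i$.

{\it Columns.} Let $c_j=(L_{i,j})_{i\in [M]}$, a vector in the space of $M$-tuples of affine functions.
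Put $I_0=\{j\mid c_j=0\}$, and group the other indices into blocks $I_1,\ldots,I_m$ according to the line $\K c_j$.
An equivalence multiplies each $c_j$ by an arbitrary nonzero scalar, so we may assume that $c_j$ is constant on each block.
This is (\ref{eqfund1}). For $j\in I_p$ and $l\in I_q$, with $p,q\geq 1$, condition (\ref{eqcolumns}) now reads
$$b_q^{(j)}c_j=b_p^{(l)}c_l.$$
If $p\neq q$, the two columns are linearly independent, so $b_q^{(j)}=0$. If $p=q$, they are equal and nonzero,
so $b_q^{(j)}=b_q^{(l)}$; call $b_q$ this common value. This is (\ref{eqfund2}).
\end{proof}

\subsection{The systems of a fundamental pre-Lie algebra}

Let $\g$ be fundamental, with the notations of definition \ref{defideg1}. For $q\in [m]$, $i\in [M]$ and $\alpha\in \N^N$, we put
$$s_q(x)=\sum_{j\in I_q}x_j,\qquad R_i=\prod_{q=1}^mF_{b_q^{(i)},b_q}(s_q),\qquad Q^\alpha=\prod_{q=1}^mF_{A_q\cdot\alpha,b_q}(s_q).$$
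Then $Q^{\alpha+\beta}=Q^\alpha Q^\beta$. By (\ref{eqfund2}), $R_i=1+b_ps_p$ if $i\in I_p$ with $p\geq 1$. By (\ref{eqfund1}),
\begin{equation}\label{eqlinear}
\partial_j(R_iQ^\alpha)(0)=L_{i,j}(\alpha).
\end{equation}

\begin{theo}\label{theohopf}
Let $D=D_1\sqcup\ldots\sqcup D_M$ be a connected graded set, and consider the SDSE
$$(S):\quad\forall i\in [M],\quad X_i=\sum_{d\in D_i}B_d\left(R_i(X)Q^{\deg d}(X)\right).$$
\begin{enumerate}
\item $(S)$ is Hopf, and
\begin{equation}\label{eqcoproduct}
\Delta(X_i)=X_i\otimes 1+\sum_{\alpha\in \NN}R_i(X)Q^\alpha(X)\otimes X_i(\alpha).
\end{equation}
\item The $e_i(\alpha)$ such that $X_i(\alpha)\neq 0$ span a pre-Lie subalgebra $\g_{(S)}$ of $\g$,
and the graded dual of $\h_{(S)}$ is the enveloping algebra of $\g_{(S)}$.
\item If $D_i=\{i\}\times \NN$ and $\deg(i,\alpha)=\alpha$ for all $i$ and $\alpha$, then $\g_{(S)}=\g$.
\end{enumerate}
\end{theo}

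With the decorations of the third point, this is \cite[Theorem 27]{Foissy}.\\

\begin{proof}
1. As $R_j=1+b_qs_q$ for all $j\in I_q$,
$$s_q(x\bullet y)=s_q(x)+s_q(y)+b_qs_q(x)s_q(y).$$
By (\ref{eqF}), every $F_{a,b_q}(s_q)$ is multiplicative, and therefore so is $R_iQ^\alpha$. Proposition \ref{propkey} applies,
with $Q_F=Q^{\deg F}$, and gives (\ref{eqcoproduct}). The homogeneous components of $R_i(X)Q^\alpha(X)$ are polynomials in the $X_j(\beta)$,
so $(S)$ is Hopf.\\

2. The Cartier-Quillen-Milnor-Moore theorem \cite{Milnor} states that, in characteristic zero, a connected graded cocommutative Hopf algebra
is the enveloping algebra of the Lie algebra of its primitive elements. We apply it to the graded dual of $\h_{(S)}$.
The primitive elements are the forms which vanish on $1$ and on products of two elements of positive degree.
As $\h_{(S)}$ is a polynomial algebra, they have a basis $(\phi_i(\alpha))$ dual to the nonzero $X_i(\alpha)$,
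and $\phi_j(\beta)$ takes the value $\partial_jf(0)$ on $f(X)$, for any $f\in \K[[x]]$.
If $X_i(\alpha)$ and $X_j(\beta)$ are nonzero, (\ref{eqlinear}) and (\ref{eqcoproduct}) thus give, for all $l$ and $\gamma$,
$$(\phi_j(\beta)\otimes\phi_i(\alpha))\big(\Delta(X_l(\gamma))\big)=\delta_{l,i}\,\delta_{\gamma,\alpha+\beta}\,L_{i,j}(\alpha).$$
In particular, $X_i(\alpha+\beta)=0$ forces $L_{i,j}(\alpha)=0$, so $\g_{(S)}$ is stable under $*$.
The commutator of $\phi_j(\beta)$ and $\phi_i(\alpha)$ is primitive, hence determined by its values on the $X_l(\gamma)$.
Comparing the last formula with (\ref{eqproduct}), we see that $e_i(\alpha)\mapsto\phi_i(\alpha)$ is an isomorphism of Lie algebras
from $\g_{(S)}$ onto the primitive elements.\\

3. The one-vertex tree decorated by $(i,\alpha)$ has coefficient $1$ in $X_i(\alpha)$.
\end{proof}

\section{Systems coming from a Quantum Field Theory}

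\subsection{Gradings of maximal rank}

A theory $\calT$ consists of types of half-edges, with an involution $\iota$ telling which ones can be glued,
and of vertex types $t_1,\ldots,t_k$ (the interactions), which are finite multisets of types of half-edges.
The multisets $\{t,\iota(t)\}$ are the edge types $t_{k+1},\ldots,t_M$.
Let $P_i$ be the set of one-particle irreducible graphs of $\calT$ whose external half-edges form the multiset $t_i$,
and which are primitive in the Hopf algebra of Feynman graphs. All we use about primitivity is that it holds for one-loop graphs,
and this only in corollary \ref{corQCD}.

For $G\in P_i$, let $n_j(G)$ be the number of vertices (if $j\leq k$) or of internal edges (if $j>k$) of type $t_j$.
The \emph{weight} of $G$ is its multidegree in the sense of \cite{Suijlekom}:
$$w(G)=(n_p(G)-\delta_{i,p})_{p\in [k]}\in \mathbb{Z}^k.$$
The gradings considered in \cite{Foissy} are given by $\deg G=Cw(G)$, where $C\in M_{N,k}(\mathbb{Q})$ is such that
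$D=P_1\sqcup\ldots\sqcup P_M$ is a connected graded set. We fix such a matrix. The system of $\calT$, on trees decorated by $D$, is
$$(S'_\calT):\quad X_i=\sum_{G\in P_i}B_G(f_G(X)),\qquad f_G=\prod_{j\leq k}(1+x_j)^{n_j(G)}\prod_{j>k}(1-x_j)^{-n_j(G)}.$$
We put $b_j=1$ for $j\leq k$ and $b_j=-1$ for $j>k$, so that $f_G=\prod_jF_{n_j(G),b_j}(x_j)$.

\begin{theo}\label{theoQFT}
If $C$ has rank $k$, then $(S'_\calT)$ is the system attached by theorem \ref{theohopf} to a fundamental deg1 pre-Lie algebra.
In particular, it is Hopf.
\end{theo}

\begin{proof}
For $p\leq k<j$, let $2a_{j,p}$ be the number of half-edges of a vertex of type $t_p$ whose type belongs to $t_j$.
A graph $G\in P_i$ has $\sum_p2a_{j,p}n_p(G)$ half-edges with type in $t_j$. Among them, $2n_j(G)$ are internal,
and the number of external ones is $2a_{j,i}$ if $i\leq k$, and $2\delta_{i,j}$ if $i>k$. In both cases,
$$n_j(G)=\sum_{p\leq k}a_{j,p}w_p(G)-\delta_{i,j}.$$
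Let $A_1,\ldots,A_k$ be the rows of a left inverse of $C$, so that $w_p(G)=A_p\cdot\deg G$, and put $A_j=\sum_pa_{j,p}A_p$ for $j>k$. Then
$$\forall j\in [M],\quad n_j(G)=A_j\cdot\deg G+\delta_{i,j}b_j.$$
This means that $f_G=R_iQ^{\deg G}$ for the fundamental pre-Lie algebra with $I_0=\emptyset$, $I_j=\{j\}$ for $j\in [M]$,
and parameters $A_j$, $b_j$.
\end{proof}

{\bf Example.} In QED, let $t_1,t_2,t_3$ be the vertex, the photon and the electron. The loop number is given by $C=(1/2)$.
We get $(A_1,A_2,A_3)=(2,1,2)$, and $Q^\alpha$ is the $\alpha$-th power of the invariant charge $(1+x_1)^2(1-x_2)^{-1}(1-x_3)^{-2}$.\\

{\bf Remarks.} \begin{enumerate}
\item For $j>k$, the vectors $A_j$ are printed with the opposite sign in \cite{Foissy}. The sign above is imposed by $F_{a,-1}(u)=(1-u)^{-a}$.
\item Like \cite[Theorem 42]{Foissy}, theorem \ref{theoQFT} is a statement on trees. However, in the proof of (\ref{eqcoproduct}),
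$\sigma$ is just the map $h\mapsto Q^\alpha(X)\otimes h$ in degree $\alpha$. That proof is therefore valid in any commutative connected
$\N^N$-graded Hopf algebra, for operators $B_d$ of degree $\deg d$ satisfying (\ref{eqcocycle}) at $h=f_d(X)$.
It applies to Feynman graphs whenever the insertion operators have this property, on which the transfer to graphs in \cite{Foissy} also rests.
Whether they do depends on their normalization when subgraphs overlap \cite{Kreimer}, a question we do not study here.
\end{enumerate}

\subsection{Minimality of the rank}

The weight $w(T)$ of a tree is the sum of the weights of its decorations, so $\deg T=Cw(T)$.
We write $X_i=\sum\mu_TT$, the sum being over the trees with root in $P_i$, and we say that $T$ \emph{occurs} in $X_i$ if $\mu_T\neq 0$.
The coefficients of the $f_G$ are nonnegative integers, so the $\mu_T$ are too, and no cancellation takes place in $(S'_\calT)$.

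\begin{prop}\label{propweights}
Suppose that $P_1,\ldots,P_k$ are nonempty and that $(S'_\calT)$ is Hopf. Then two trees of the same degree which occur in the same $X_i$
have the same weight.
\end{prop}

\begin{proof}
Take $R_j=1+b_jx_j$. By (\ref{eqF}), the $f_G$ are multiplicative whatever the rank of $C$, so proposition \ref{propkey} applies,
with $Q_G=f_G/R_i$ for $G\in P_i$. Fix $p\leq k$. Then $Q_G(0)=1$ and $\partial_pQ_G(0)=w_p(G)$, so $\partial_pQ_T(0)=w_p(T)$.
Choose $G_0\in P_p$, and let $\phi$ be the linear form giving the coefficient of the tree $B_{G_0}(1)$.
As $\phi(f(X))=\partial_pf(0)$ for all $f$, formula (\ref{eqkey}) gives, for $\alpha\in \NN$,
$$(\phi\otimes Id)\big(\Delta(X_i(\alpha+\deg G_0))\big)=\sum_T(w_p(T)+\delta_{i,p})\mu_TT,$$
where $T$ runs over the trees of degree $\alpha$ with root in $P_i$. This element lies in $\h_{(S'_\calT)}$,
where the only linear combinations of such trees are the multiples of $X_i(\alpha)$. So $w_p$ is constant on the trees which occur in $X_i(\alpha)$.
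\end{proof}

We recover \cite[Proposition 44]{Foissy} with one-loop graphs only.

\begin{cor}\label{corQCD}
For QCD, $(S'_\calT)$ is Hopf if, and only if, $C$ has rank $4$.
\end{cor}

\begin{proof}
Theorem \ref{theoQFT} gives one implication. For the other, let $t_1,\ldots,t_4$ be the quark-gluon, ghost-gluon, three-gluon and four-gluon vertices,
and let $t_g$ be the gluon edge. Each of $P_1,\ldots,P_4$ contains a one-loop triangle or box, so proposition \ref{propweights} is available.

For $p\leq 3$, let $G_p\in P_g$ be the gluon self-energy graph made of two vertices of type $t_p$ joined by two edges.
Let $G_4\in P_3$ be made of a vertex of type $t_3$ and one of type $t_4$, joined by two edges.
As $f_{G_3}=(1+x_3)^2(1-x_g)^{-2}$, the trees
$$T_1=B_{G_1}(1),\quad T_2=B_{G_2}(1),\quad T_3=B_{G_3}(1),\quad T_4=B_{G_3}(B_{G_4}(1))$$
occur in $X_g$, and so does $T(r)=B_{G_3}(T_1^{r_1}T_2^{r_2}T_3^{r_3}T_4^{r_4})$ for every $r\in \N^4$. The weights of $T_1,\ldots,T_4$ are
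$$(2,0,0,0),\quad (0,2,0,0),\quad (0,0,2,0),\quad (0,0,2,1),$$
and form a basis of $\mathbb{Q}^4$. If $C$ has rank less than $4$, its kernel therefore contains a nonzero vector $\sum_p(r_p-r'_p)w(T_p)$,
with $r,r'\in \N^4$. Then $T(r)$ and $T(r')$ have the same degree and different weights, so the system is not Hopf.
\end{proof}

\end{document}
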